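# A short proof that Massey products of every order detect Legendrian mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Civan, Koprowski, Etnyre, Sabloff and Walker showed that, for each $n\ge2$, infinitely many Legendrian knots are distinguished from their Legendrian mirrors by $n$-fold Massey products and by no products of lower order. We prove this for all $n$ at once, using one front built from a repeated block of six crossings.

## 1. Introduction

Knots lie in standard contact $\mathbb R^3$, and coefficients are in $\mathbb F_2$. The *Legendrian mirror* $\overline K$ of $K$ is its image under $(x,y,z)\mapsto(x,-y,-z)$. We regard the cup product as the 2-fold Massey product.

### Previous results

Fuchs and Tabachnikov [6] asked whether a knot of rotation number zero is always Legendrian isotopic to its mirror. Ng [7] gave a counterexample. The statement in the abstract is the main theorem of [1] (Theorem 1.1; references are to the arXiv version).

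The proof in [1] constructs an invariant $A_\infty$ structure and then treats three families of knots given by pictures. The differentials are listed for orders 2 and 3, and higher orders are left to "a similar calculation". The order-2 examples were later used with noncommutative coefficients in [2]. I know of no other proof for all orders.

### What is new

We define knots $K_{n,\ell}$ by an explicit word and prove the theorem of [1] in the following form.

**Theorem.** *Let $n\ge2$ and $\ell\ge4$. The knot $K_{n,\ell}$ and its mirror have rotation number zero and exactly one augmentation each. Their linearized cohomologies $H$ and $\overline H$ satisfy:*

**(a)** *No graded isomorphism $H\to\overline H$ preserves $n$-fold Massey products. Hence $K_{n,\ell}$ is not Legendrian isotopic to its mirror.*

**(b)** *Some graded isomorphism $H\to\overline H$ preserves the $k$-fold Massey products for all $k<n$.*

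**(c)** *The top degree of $H$ is $3n+\ell-4$. Hence, for fixed $n$, the knots $K_{n,\ell}$ are pairwise non-isotopic.*

The contribution is the proof, which is simpler in three ways.

- One family and one calculation cover every order, including the cup product.
- No disks have to be found in a picture. The differential comes from a two-line rule, and the table that applies it has nine rows whatever $n$ is.
- No $A_\infty$ formalism is needed. Massey products are defined by triangular matrices, and the distinguishing product is a product of matrix units.

We treat Massey products as sets, so (b) also matches their domains of definition and their indeterminacies. In [1] their values are recorded only modulo lower-order products. The proof covers both conventions.

The geometric idea of a cycle of clasped unknots, joined by "legs" that shift degrees, comes from [1], but no result of [1] is used. The matrix description of Massey products follows Dwyer [5]. The brackets of §3 are Sivek's half-disk sums [8]. The substitution in §4.3 is modelled on the reordering of multiplicative preprojective relations in [4].

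### The cited input

We use only the definition and invariance of the Chekanov–Eliashberg DGA ([3], [7, §2]; see [8, §1.2] for this formulation).

Take a front whose right cusps all have the same $x$-coordinate. Suppose it has an integer Maslov potential $\mu$, meaning that $\mu$ is one greater on the upper strand of each cusp than on the lower. Then the rotation number is zero. The DGA is freely generated by the crossings and right cusps. A right cusp has degree 1. A crossing at which strand $a$ descends across strand $b$ has degree $\mu(a)-\mu(b)$.

The differential $\partial c$ counts embedded disks running from a left cusp to $c$, with convex corners at crossings. Each disk contributes the word of its corners, read counterclockwise from $c$. A right cusp has an additional term $1$.

Legendrian isotopic knots have DGAs that become isomorphic after *stabilization*, that is, after adjoining pairs of free generators $g,\partial g$. Mirroring reflects the front in a horizontal line, so it preserves degrees and reverses every word in $\partial$.

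## 2. Massey products by matrices

A *complete DGA* $\mathcal A$ is an algebra of noncommutative power series on finitely many graded generators, with a continuous differential of degree $-1$ having no constant terms. Let $E$ be the span of the generators, $I$ the ideal of series without constant term, and $\partial_1$ the linear part of $\partial$. Let $H(\mathcal A)$ be the cohomology of the dual of $(E,\partial_1)$. All algebra maps are unital and continuous, and maps between complete DGAs preserve degrees and $I$.

An *augmentation* of a knot is a graded DGA map $\varepsilon$ from its DGA to $\mathbb F_2$. Completing in the generators $g+\varepsilon(g)$ gives a complete DGA whose $H$ is the linearized contact cohomology.

Let $\alpha_1,\dots,\alpha_k\in H(\mathcal A)$ be homogeneous, with $k\ge2$. Index matrices by $0,\dots,k$, and write $e_{ij}$ for the matrix units. A *defining system* is an algebra map $\rho$ from $\mathcal A$ to these matrices, strictly upper triangular on $I$, such that:

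1. $\rho_{ij}$ vanishes on generators whose degree is not $|\alpha_{i+1}|+\dots+|\alpha_j|$;
2. $\rho_{i-1,i}|_E$ is a cocycle representing $\alpha_i$;
3. $\rho(\partial g)=c(g)\,e_{0k}$ for some $c\in E^*$ and all $g\in E$.

The Leibniz rule gives $\rho\partial(I^2)=0$, so $\partial^2=0$ shows that $c$ is a cocycle. The *Massey product* $\langle\alpha_1,\dots,\alpha_k\rangle$ is the set, possibly empty, of all resulting classes $[c]$. It lies in degree $1+\sum|\alpha_i|$.

This is the usual definition. Indeed, if $m_r$ is dual to the length-$r$ part of $\partial$, then the $(i,j)$ entry of $\rho\partial$ on $E$ is $\sum m_r(\rho_{ii_1},\dots,\rho_{i_{r-1}j})$, as in [1, §3.1].

**Lemma 1.** *If an algebra map $\varphi:\mathcal A\to\mathcal B$ commutes with the differentials modulo $I^{k+1}$, then*
$$\varphi^*\langle\alpha_1,\dots,\alpha_k\rangle\subset\langle\varphi^*\alpha_1,\dots,\varphi^*\alpha_k\rangle ,$$
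*where $\varphi^*$ is induced by the linear part of $\varphi$.*

*Proof.* A defining system $\rho$ kills $I^{k+1}$, so $\rho\varphi\partial=\rho\partial\varphi$. Thus $\rho\varphi$ is a defining system. Its inputs and value depend only on the linear part of $\varphi$, because $\rho_{i-1,i}$ and $\rho\partial$ kill $I^2$. ∎

The next lemma is the standard cancellation of acyclic pairs.

**Lemma 2.** *Let $G$ and $X$ be sets of generators such that $G$, $\partial_1G$ and $X$ together form a basis of $E$. Then the quotient $\mathcal B$ of $\mathcal A$ by the closed ideal $J=(G,\partial G)$ is a complete DGA on $X$. The projection $\pi$ induces an isomorphism on $H$ preserving all Massey products.*

*Proof.* Since their linear parts form a basis, we may take $G,\partial G,X$ as free generators. Let $J_r$ be the length-$r$ part of $J$, with differential $\partial_1$. The complex $J_1$ is acyclic, so $\pi^*$ is an isomorphism. By the Künneth formula every $J_r$ is acyclic.

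Suppose $\iota:\mathcal B\to\mathcal A$ is an algebra map with $\pi\iota=\mathrm{id}$ such that $\theta=\partial\iota+\iota\partial$ takes values in $I^r$. For $r=1$ the inclusion will do. Then $\theta$ takes values in $J$, commutes with $\partial$, and maps $I^2$ into $I^{r+1}$. Its length-$r$ part is therefore a chain map $\operatorname{span}X\to J_r$. Since $J_r$ is acyclic, this map equals $\partial_1h+h\partial_1$ for some $h:\operatorname{span}X\to J_r$ of degree 0. Replacing $\iota(x)$ by $\iota(x)+h(x)$ for $x\in X$ improves $r$ to $r+1$.

After $k$ steps, Lemma 1 applies to both $\pi$ and $\iota$, and $\iota^*=(\pi^*)^{-1}$. ∎

Augmentations extend to stabilizations and restrict from them, and Lemma 2 removes the added pairs. So the set of isomorphism types of linearized cohomologies with their Massey products, taken over all augmentations, is a Legendrian isotopy invariant.

## 3. The knots and their differentials

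### 3.1 The front

Read fronts from left to right and number positions from the top. Let $L_j$ insert a left cusp whose strands occupy positions $j,j+1$. Let $\sigma_j$ cross the strands in positions $j,j+1$. Begin with

$$L_1L_3\,\sigma_2\;\bigl(L_3\,\sigma_2\sigma_4\sigma_3\sigma_5\sigma_5\sigma_4\bigr)^{n-1}\;\sigma_3\sigma_3\sigma_2. \tag{1}$$

Name the pairs of strands leaving the successive left cusps $(R,S),(T_1,B_1),\dots,(T_n,B_n)$, with the upper strand first. The table below shows that they end in the order
$$(R,S),\ (T_n,B_n),\ \dots,\ (T_1,B_1).$$

Now insert $\ell-1$ new left cusps, one above another, in the first gap between these pairs. Insert two in each of the other $n-1$ gaps. This gives $N=3n+\ell-2$ pairs, which we also call $(P_1,Q_1),\dots,(P_N,Q_N)$ from the top. Finish with the crossings $\sigma_2\sigma_4\cdots\sigma_{2N-2}$, named $s_1,\dots,s_{N-1}$, and with right cusps $t_j$ joining positions $2j-1,2j$. This is $K_{n,\ell}$.

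The right cusps join the pairs in the single cycle $1,2,4,6,\dots,5,3,1$, so this is a knot. A Maslov potential is $\mu(P_j)=1-j$, $\mu(Q_j)=-j$.

### 3.2 The rule

Consider a vertical line left of the right cusps, meeting strand $a$ above strand $b$. Let $[a,b]$ be the sum of the corner words of the half-disks that start at a left cusp and end on the segment from $a$ to $b$.

A left cusp creates a pair with bracket 1, and all other brackets involving the new strands are 0. Write $a\searrow b$ when $a$ descends across $b$. At such a crossing $c$,

$$\partial c=[a,b],\qquad [b,a]=0\ \text{ afterwards},$$
$$[d,b]\mathrel{+}=[d,a]\,c\quad(d\text{ above }c),\qquad [a,d]\mathrel{+}=c\,[b,d]\quad(d\text{ below }c).$$

Here $\mathrel{+}=$ means "is increased by", and the other brackets do not change. The rule simply says that a half-disk reaching $c$ ends there, goes straight on, or turns a convex corner. At a right cusp $t$ joining $a$ to $b$, we have $\partial t=1+[a,b]$.

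### 3.3 The calculation

Call the first crossing $x_0$, so that $\partial x_0=0$. The other crossings of (1) are named in the table. Put
$$u_i=1+x_iy_i,\qquad v_i=1+y_ix_i,\qquad X_i=x_0x_1\cdots x_{i-1}.$$

We claim that after $i-1$ blocks the top four strands are $R,T,S,B$, where $(T,B)=(T_i,B_i)$, and that

$$[T,S]=q_i,\qquad [S,B]=X_i,\qquad [T,B]=c_i. \tag{2}$$

Here $q_1=0$ and $c_1=1$. For $i\ge2$, $q_i$ is a crossing and $c_i=v_{i-1}$.

The claim holds just after $x_0$. At that point we also have $[R,T]=x_0$, $[R,S]=1$ and $[R,B]=0$.

Block $i$ begins by inserting $(T',B')=(T_{i+1},B_{i+1})$, which gives the order $RTT'B'SB$. The first six rows below apply the rule to its crossings and prove (2) for $i+1$. Strands below these six do not cross again in (1), so they can be ignored. The last three rows treat the final $\sigma_3\sigma_3\sigma_2$, with $(T,B)=(T_n,B_n)$ and $p_n:=q_n$.

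| Crossing | New order | $\partial$ | Changed brackets |
|---|---|---|---|
| $p_i:\ T\searrow T'$ | $RT'TB'SB$ | $0$ | $[T,B']=p_i$; $\ [R,T']=[R,T]p_i$ |
| $q_{i+1}:\ B'\searrow S$ | $RT'TSB'B$ | $0$ | $[T',S]=q_{i+1}$; $\ [T,S]=q_i+p_iq_{i+1}$; $\ [B',B]=q_{i+1}X_i$ |
| $z_i:\ T\searrow S$ | $RT'STB'B$ | $q_i+p_iq_{i+1}$ | $[T,B]=c_i+z_iX_i$; $\ [R,S]\mathrel{+}=[R,T]z_i$ |
| $y_i:\ B'\searrow B$ | $RT'STBB'$ | $q_{i+1}X_i$ | $[T',B]=y_i$; $\ [T,B]=W_i:=c_i+z_iX_i+p_iy_i$ |
| $x_i:\ B\searrow B'$ | $RT'STB'B$ | $0$ | $[T',B']=v_i$; $\ [S,B']=X_{i+1}$; $\ [T,B']=p_i+W_ix_i$; $\ [R,B']=[R,B]x_i$ |
| $f_i:\ T\searrow B'$ | $RT'SB'TB$ | $p_i+W_ix_i$ | $[R,B']\mathrel{+}=[R,T]f_i$ |
| $y_n:\ S\searrow B$ | $RTBS$ | $X_n$ | $[T,B]=W_n:=v_{n-1}+p_ny_n$; $\ [R,B]\mathrel{+}=[R,S]y_n$ |
| $x_n:\ B\searrow S$ | $RTSB$ | $0$ | $[T,S]=p_n+W_nx_n$; $\ [R,S]\mathrel{+}=[R,B]x_n$ |
| $f_n:\ T\searrow S$ | $RSTB$ | $p_n+W_nx_n$ | $[R,S]\mathrel{+}=[R,T]f_n$ |

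Rename $z_1$ as $y_0$, and let $W_0$ be the final value of $[R,S]$. Work modulo $z_2,\dots,z_{n-1},f_1,\dots,f_n$. After each block we then have $[R,S]\equiv u_0$ and $[R,B']\equiv0$. Hence

$$W_0\equiv u_0v_n,\qquad W_i\equiv v_{i-1}+p_iy_i\quad(1\le i\le n). \tag{3}$$

It remains to close the front. Just before the crossings $s_j$, put $w_j=[P_j,Q_j]$. This is 1 for a new pair, and the old pairs give $W_0,W_n,\dots,W_1$. Brackets between distinct pairs at distance at most two vanish, because one of the two pairs is new. So $s_{j-1}$ creates $[Q_{j-1},Q_j]=s_{j-1}w_j$, and then $s_j$ creates $[Q_{j-1},P_{j+1}]=s_{j-1}w_js_j$. With $s_0=s_N=1$, we get

$$\partial s_j=0,\qquad \partial t_j=1+s_{j-1}w_js_j. \tag{4}$$

Every crossing in (1) involves two pairs at distance at least three, so it has nonzero degree. Thus only the $s_j$ have degree 0. By (4) and the table, there is exactly one augmentation, and it sends every $s_j$ to 1. The same holds for the mirror.

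## 4. Proof of the theorem

### 4.1 Cancellation, and part (c)

Complete at the augmentation, and put
$$G=\{z_2,\dots,z_{n-1},\ f_1,\dots,f_n,\ t_1,\dots,t_{N-1}\}.$$
The differentials of these generators have linear parts $q_i$, $\ p_i+x_i$ and $\tilde s_{j-1}+\tilde s_j$ respectively, where $\tilde s_j=s_j+1$. So Lemma 2 applies. It leaves a complete DGA $\mathcal B$ on $x_0,y_0,\dots,x_n,y_n$ and $t=t_N$.

In $\mathcal B$ we have $p_i=W_ix_i$, so (3) gives $W_iu_i=v_{i-1}$. Since $u_ix_i=x_iv_i$, it follows that
$$W_0=u_0v_n,\qquad W_i=v_{i-1}u_i^{-1},\qquad p_i=v_{i-1}x_iv_i^{-1}\quad(1\le i\le n).$$
The relations $\partial z_i=0$ give $q_i=p_i\cdots p_n$ for $i\ge2$. Hence $\partial y_i=p_{i+1}\cdots p_n\,x_0\cdots x_{i-1}$ for $0\le i\le n$, and this product telescopes:

$$\boxed{\ \partial x_i=0,\qquad \partial y_i=v_i\,x_{i+1}\cdots x_n\,v_n^{-1}\,x_0\cdots x_{i-1},\qquad \partial t=1+\Omega.\ } \tag{5}$$

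Here $\Omega=s_{N-1}w_N$. The relations $s_j=w_j^{-1}s_{j-1}^{-1}$ for $j<N$ show inductively that $\Omega$ is a product, in some order, of $w_1^{\pm1},\dots,w_N^{\pm1}$. Therefore

$$\Omega\text{ is a product in which each of }u_0,v_0,\dots,u_n,v_n\text{ occurs once, with exponent }\pm1. \tag{6}$$

For the mirror we get the same algebra with the reversed differential $\bar\partial$. Neither differential has a linear part, so $H$ and $\overline H$ are both dual to the span of the generators. The Maslov potential gives
$$|x_0|=3n+\ell-4,\qquad |x_1|=\dots=|x_{n-1}|=-3,\qquad |x_n|=-\ell,\qquad |y_i|=-|x_i|,\qquad |t|=1.$$
This proves (c). It also shows that $y_n$ is the only generator of degree $\ell$.

### 4.2 Order $n$: part (a)

Set $\rho(x_i)=e_{i,i+1}$ for $0\le i<n$, and send the other generators to zero. By (5) and (6),
$$\rho(\partial y_n)=\rho(x_0\cdots x_{n-1})=e_{0n},$$
and $\rho\partial$ vanishes on the other generators. Thus
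$$0\ne y_n^*\in\langle x_0^*,\dots,x_{n-1}^*\rangle .$$

Now take any $\alpha_1,\dots,\alpha_n\in\overline H$ with these same degrees, and any defining system $\rho$ for them. Its value has degree $\ell$, so it is determined by
$$\rho(\bar\partial y_n)_{0n}=\rho(x_{n-1}\cdots x_0)_{0n}=\alpha_1(x_{n-1})\cdots\alpha_n(x_0).$$
This is zero, because $|\alpha_n|=-3\neq|x_0|$. So the mirror has no nonzero $n$-fold product with these input degrees, which proves (a).

The conclusion persists modulo lower-order products, as in the convention of [1]. Indeed, $\partial x_i$ and $\partial y_i$ lie in $I^n$, so every product of order less than $n$ takes values in $\mathbb F_2t^*$.

### 4.3 Lower orders: part (b)

Modulo $I^n$, the two differentials differ only on $t$. We give a substitution that turns $\Omega$ into its reverse $\overline\Omega$.

Let the factors in (6) be $u_i^{a_i}$ and $v_i^{b_i}$. Reversal exchanges $u_i$ and $v_i$, so $\overline\Omega$ is a product of the $u_i^{b_i}$ and $v_i^{a_i}$. The identity $CD=D\,(D^{-1}CD)$ lets us reorder factors at the cost of conjugating them. Hence $\overline\Omega$ is obtained from $\Omega$ by replacements
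$$u_i^{a_i}\mapsto g_iu_i^{b_i}g_i^{-1},\qquad v_i^{b_i}\mapsto h_iv_i^{a_i}h_i^{-1},$$
where $g_i,h_i$ are products of the $u_j^{\pm1},v_j^{\pm1}$. In particular, $g_i$ and $h_i$ have degree 0 and constant term 1.

Put $y_i'=y_i$ if $a_i=b_i$, and otherwise put $y_i'=y_iu_i^{-1}=v_i^{-1}y_i$. In the second case $1+x_iy_i'=u_i^{-1}$ and $1+y_i'x_i=v_i^{-1}$. Define
$$\varphi(x_i)=g_ix_ih_i^{-1},\qquad \varphi(y_i)=h_iy_i'g_i^{-1},\qquad \varphi(t)=t.$$
This map is graded and its linear part is the identity, so it is an automorphism. It satisfies
$$\varphi(u_i)=g_iu_i^{a_ib_i}g_i^{-1},\qquad \varphi(v_i)=h_iv_i^{a_ib_i}h_i^{-1},$$
and therefore $\varphi(\Omega)=\overline\Omega$.

It follows that $\varphi\partial t=\bar\partial\varphi t$. On $x_i$ and $y_i$, both $\varphi\partial$ and $\bar\partial\varphi$ take values in $I^n$, since $\varphi(x_i)$ and $\varphi(y_i)$ do not involve $t$. Thus $\varphi\partial\equiv\bar\partial\varphi \pmod{I^n}$. Lemma 1, applied to $\varphi$ and $\varphi^{-1}$, proves (b) and completes the proof of the theorem. ∎

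**Remark.** In the language of [1], the dual of $\varphi$ is an isomorphism of $A_{n-1}$ structures. So for these knots the whole $A_{n-1}$ structure on linearized cohomology agrees with that of the mirror, while the $A_n$ structure does not.
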